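\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf An elementary proof of Dowling's polynomial conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Dowling conjectured that the generating polynomials of the independent sets of
a matroid are log-concave coefficient by coefficient, and Zhao proposed a
sharper form with the factor $1+1/k$. Both conjectures were recently proved by
means of Lorentzian polynomials. We give a short, self-contained proof that uses
neither this theory nor induction. We pass a unit current through three
consecutive levels of the Boolean lattice and apply the Cauchy--Schwarz
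inequality. The same computation gives Mason's ultra log-concavity inequality
and a sharp inequality for products of several independent set polynomials.

\section{Introduction}

Let $M$ be a matroid on a set $E$ of $n$ elements, and let $I_k$ be the number
of its independent sets of size $k$. Mason \cite{Mas72} conjectured three
increasingly strong inequalities for these numbers. The first is
$I_k^2\ge I_{k-1}I_{k+1}$, the second has an extra factor $1+1/k$ on the right,
and the third is
\begin{equation}\label{mason}
I_k^2\ge\Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)I_{k-1}I_{k+1}
\qquad(0<k<n).
\end{equation}
The first is a theorem of Adiprasito, Huh and Katz \cite{AHK18}, and the second
of Huh, Schr\"oter and Wang \cite{HSW22}. The third is due to Anari, Liu, Oveis
Gharan and Vinzant \cite{ALOV} and to Br\"and\'en and Huh \cite{BH20}; see Chan
and Pak \cite{CP} for another approach.

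The first two inequalities have polynomial refinements. For $k\ge0$ put
\[
f_k=f_k(M)=\sum_{\substack{I\text{ independent}\\|I|=k}}\ \prod_{e\in I}x_e ,
\]
and write $f\succeq g$ when $f-g$ has no negative coefficient. Dowling
\cite{Dow80} conjectured that $f_k^2\succeq f_{k-1}f_{k+1}$. The following
stronger statement goes back, as a conjecture, to Zhao \cite{Zha85}.

\begin{thm}\label{main}
For every matroid $M$ and every $k\ge1$,
\[
f_k^2\succeq\Big(1+\frac1k\Big)f_{k-1}f_{k+1}.
\]
\end{thm}

Theorem \ref{main} was proved by Ardila-Mantilla, Cristancho, Denham, Eur, Huh
and Wang \cite{ACDEHW}, in the wider setting of $\mathrm M^\natural$-concave
functions, and independently by Cao, Chen, Li and Wu \cite{CCLW}. Both proofs
rest on the theory of Lorentzian polynomials. The one in \cite{CCLW} starts from
the theorem that the homogenized independent set polynomial is Lorentzian, which
is the key to \eqref{mason}. It then invokes the theorems of \cite{BH20} that
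the Lorentzian property survives products, directional derivatives and
nonnegative linear substitutions.

The purpose of this paper is to prove Theorem \ref{main} without any of these
results. By a reduction of Dowling, one has to compare the partitions of a
$2k$-element matroid into independent sets of sizes $(k,k)$ with those of sizes
$(k-1,k+1)$. We turn the subsets of sizes $k-1$, $k$, $k+1$ into an electrical
network and send a unit current from the lowest level to the highest. The fact
that the current has a potential then gives the comparison, through the
one-line identity \eqref{square}. Apart from the definitions of minors and
rank, all we use about matroids is that parallelism is an equivalence relation.

Several ingredients are borrowed. The weights in Lemma \ref{local} are those of
the Potts model, and that lemma is a form of the rank-two computation behind
\cite[Theorem 4.10]{BH20} and \cite[Theorem 4.1]{ALOV}. Summing \eqref{square}
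over the squares of a graph is the discrete Bochner method of Boudou, Caputo,
Dai Pra and Posta \cite{BCDP}. Two recent papers on counting common bases of two
matroids use related tools. Chen and Liu \cite{CL} obtain spectral gaps from a
Bochner-type identity. The preprint \cite{OAI} uses Potts weights and flows with
sources proportional to the weights; there the flows are built recursively and
estimated by Lorentzian theory. What appears to be new here is the three-level
network, and the observation that its electrical current yields the counting
inequality directly.

Section \ref{s2} contains three short lemmas, and Section \ref{s3} proves
Theorem \ref{main}. In Section \ref{s4} we recover \eqref{mason} and the
inequality of \cite[Theorem 4.1]{CCLW} for products of $p$ factors, the latter
with the best possible constant.

\section{Preliminaries}\label{s2}

Our matroid terminology is that of \cite{Oxl11}. We write $r$ for the rank
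function and $\overline X$ for $E\setminus X$, and we abbreviate $X\cup\{e\}$
and $X\setminus\{e\}$ to $X+e$ and $X-e$. Let $\pi_{i,j}(M)$ be the number of
ordered partitions of $E$ into two independent sets of sizes $i$ and $j$.

We begin with Dowling's reduction; compare \cite[Proposition 1]{Dow80} and
\cite[Lemma 2]{Zha85}.

\begin{lem}\label{coef}
Every monomial occurring in $f_if_j$ has the form
$\prod_{e\in C}x_e^2\prod_{e\in D}x_e$, where $C$ is independent,
$C\cap D=\emptyset$, $|C|\le\min(i,j)$ and $2|C|+|D|=i+j$. For any such $C$ and
$D$, the coefficient of this monomial is $\pi_{i-|C|,\,j-|C|}(N)$, where
$N=(M/C)|D$.
\end{lem}

\begin{proof}
A pair $(I,J)$ of independent sets of sizes $i$ and $j$ contributes the monomial
with $C=I\cap J$ and $D=I\mathbin{\triangle}J$. For fixed $C$ and $D$, the map
$(I,J)\mapsto(I\setminus C,J\setminus C)$ is a bijection from these pairs to the
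partitions counted by $\pi_{i-|C|,\,j-|C|}(N)$.
\end{proof}

To keep our network connected, we give dependent sets a small positive weight.
For $0<q\le1$ let
\[
w_q(X)=q^{|X|-r(X)}\qquad(X\subseteq E).
\]
As $q\to0$, this tends to $1$ if $X$ is independent and to $0$ otherwise. We
need a single property of these weights. Call $w\colon 2^E\to\R_{>0}$
\emph{admissible} if, for every $S\subsetneq E$ and all real numbers $z_e$
$(e\in\overline S)$,
\begin{equation}\label{adm}
2\,w(S)\sum_{\{e,f\}\subseteq\overline S}w(S+e+f)\,z_ez_f
\le\Big(1-\frac1{|\overline S|}\Big)
\Big(\sum_{e\in\overline S}w(S+e)\,z_e\Big)^2 .
\end{equation}
Here and below, $\{e,f\}$ runs over two-element sets.

\begin{lem}\label{local}
For every matroid and every $0<q\le1$, the function $w=w_q$ is admissible.
\end{lem}

\begin{proof}
Partition $\overline S$ into blocks, namely the parallel classes of $M/S$ and
one singleton for each loop of $M/S$. If $\rho$ is the rank function of $M/S$
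and $e\ne f$, then
\[
\frac{w(S)\,w(S+e+f)}{w(S+e)\,w(S+f)}=q^{\rho(e)+\rho(f)-\rho(\{e,f\})}.
\]
This equals $q$ if $e$ and $f$ lie in the same block, and $1$ otherwise. Put
$y_e=w(S+e)z_e$ and $\sigma=\sum_ey_e$. The left side of \eqref{adm} is then
\[
\sigma^2-q\sum_{e}y_e^2-(1-q)\sum_{\text{blocks }K}\Big(\sum_{e\in K}y_e\Big)^2.
\]
Each of the two sums of squares involves at most $|\overline S|$ numbers with
total $\sigma$. By Cauchy--Schwarz, each is at least $\sigma^2/|\overline S|$.
\end{proof}

The last lemma is the familiar existence of electrical potentials.

\begin{lem}\label{potential}
Give each edge $XY$ of a finite connected graph a conductance $c(XY)>0$. If $g$
is a real function on the vertices with sum zero, then there is a real function
$\phi$ on the vertices such that
\[
\sum_{Y\sim X}c(XY)\big(\phi(X)-\phi(Y)\big)=g(X)\qquad\text{for every vertex }X.
\]
\end{lem}

\begin{proof}
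The left side defines a linear map from all functions $\phi$ to the functions
with sum zero. If $\phi$ is in its kernel, then every neighbour of a maximum
point of $\phi$ is again a maximum point, so $\phi$ is constant. Comparing
dimensions shows that the map is onto.
\end{proof}

\section{Proof of the conjectures of Dowling and Zhao}\label{s3}

Given admissible functions $u$ and $v$ on $2^E$, put
\[
\mu(X)=u(X)\,v(\overline X),\qquad Z_i=\sum_{|X|=i}\mu(X).
\]
Theorem \ref{main} needs only the case $u=v$, $a=b$ of the next proposition. The
general case has the same proof and is used in Section \ref{s4}.

\begin{prop}\label{key}
If $|E|=a+b$ with $a,b\ge1$, then
\begin{equation}\label{harmonic}
\frac2{Z_a}\le\frac b{b+1}\cdot\frac1{Z_{a-1}}+\frac a{a+1}\cdot\frac1{Z_{a+1}}.
\end{equation}
\end{prop}

\begin{proof}
In this proof $S$, $A$ and $T$ denote subsets of $E$ of sizes $a-1$, $a$ and
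$a+1$, respectively. Take all these sets as vertices. Whenever $X\subset Y$ and
$|Y|=|X|+1$, join $X$ to $Y$ by an edge of conductance $u(Y)v(\overline X)$.
This graph is connected, because any two $a$-sets are linked by steps
$A,\ A-e,\ A-e+f$, and every other vertex is adjacent to an $a$-set.

Apply Lemma \ref{potential} with $g(S)=\mu(S)/Z_{a-1}$, $g(A)=0$ and
$g(T)=-\mu(T)/Z_{a+1}$, and write $d(X,Y)=\phi(X)-\phi(Y)$. The equations at $S$
and at $T$, divided by $v(\overline S)$ and by $-u(T)$, read
\begin{equation}\label{outer}
\sum_{e\in\overline S}u(S+e)\,d(S,S+e)=\frac{u(S)}{Z_{a-1}},\qquad
\sum_{e\in T}v(\overline T+e)\,d(T-e,T)=\frac{v(\overline T)}{Z_{a+1}}.
\end{equation}
The equation at $A$ says that the current $t(A)$ entering $A$ from below equals
the current leaving it upwards:
\begin{equation}\label{middle}
t(A)=u(A)\sum_{S\subset A}v(\overline S)\,d(S,A)
=v(\overline A)\sum_{T\supset A}u(T)\,d(A,T).
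\end{equation}
The total current is $\sum_At(A)=\sum_Sg(S)=1$. Using Cauchy--Schwarz, and then
multiplying the two expressions in \eqref{middle}, we get
\begin{equation}\label{cs}
\frac1{Z_a}\le\sum_A\frac{t(A)^2}{\mu(A)}
=\sum_{S\subset A\subset T}u(T)\,v(\overline S)\,d(S,A)\,d(A,T).
\end{equation}

Between any $S\subset T$ there are exactly two $a$-sets, say $A$ and $A'$. The
differences $d(S,A)-d(A',T)$ and $d(S,A')-d(A,T)$ both equal
$\delta=\phi(S)+\phi(T)-\phi(A)-\phi(A')$. Multiplying them gives
\begin{equation}\label{square}
d(S,A)\,d(A,T)+d(S,A')\,d(A',T)=d(S,A)\,d(S,A')+d(A,T)\,d(A',T)-\delta^2 .
\end{equation}
Substitute this in \eqref{cs} and discard the terms $-\delta^2$:
\begin{align*}
\frac1{Z_a}\le{}&\sum_Sv(\overline S)\sum_{\{e,f\}\subseteq\overline S}
u(S+e+f)\,d(S,S+e)\,d(S,S+f)\\
&+\sum_Tu(T)\sum_{\{e,f\}\subseteq T}
v(\overline T+e+f)\,d(T-e,T)\,d(T-f,T).
\end{align*}
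Now bound the inner sums by \eqref{adm}, applied to $u$ at $S$ and to $v$ at
$\overline T$. Here $|\overline S|=b+1$ and $|T|=a+1$, and the linear sums that
appear are exactly those in \eqref{outer}. Hence
\[
\frac1{Z_a}\le\frac b{2(b+1)}\sum_S\frac{\mu(S)}{Z_{a-1}^2}
+\frac a{2(a+1)}\sum_T\frac{\mu(T)}{Z_{a+1}^2},
\]
which is \eqref{harmonic}.
\end{proof}

\begin{thm}\label{partition}
Every matroid $N$ on $2k\ge2$ elements satisfies
\[
\pi_{k,k}(N)\ge\Big(1+\frac1k\Big)\pi_{k-1,k+1}(N).
\]
\end{thm}

\begin{proof}
In Proposition \ref{key} take $a=b=k$ and $u=v=w_q$, the weight of $N$.
Complementation gives $Z_{k+1}=Z_{k-1}$, so \eqref{harmonic} becomes
$Z_k\ge(1+1/k)Z_{k-1}$. As $q\to0$, we have $Z_i\to\pi_{i,2k-i}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider a monomial occurring in $f_{k-1}f_{k+1}$. Let $C$ and
$N$ be as in Lemma \ref{coef}, and put $j=k-|C|$. Then $1\le j\le k$, and $N$
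has $2j$ elements. The monomial has coefficient $\pi_{j,j}(N)$ in $f_k^2$ and
$\pi_{j-1,j+1}(N)$ in $f_{k-1}f_{k+1}$. Since $1+1/j\ge1+1/k$, Theorem
\ref{partition} finishes the proof.
\end{proof}

\section{Further generalizations}\label{s4}

Rescaling one of the weights turns \eqref{harmonic} into ultra log-concavity.

\begin{prop}\label{ulc}
Under the hypotheses of Proposition \ref{key},
\[
Z_a^2\ge\Big(1+\frac1a\Big)\Big(1+\frac1b\Big)Z_{a-1}Z_{a+1}.
\]
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the two terms on the right of \eqref{harmonic}, and
let $\lambda>0$. Replacing $u(X)$ by $\lambda^{|X|}u(X)$ multiplies both sides
of \eqref{adm} by $\lambda^{2|S|+2}$, so it preserves admissibility. It also
replaces $Z_i$ by $\lambda^iZ_i$. Proposition \ref{key} therefore gives
$2/Z_a\le\lambda\alpha+\beta/\lambda$. With $\lambda=\sqrt{\beta/\alpha}$ this
becomes $1/Z_a^2\le\alpha\beta$, as claimed.
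\end{proof}

Taking $u=w_q$ and $v=w_1\equiv1$ and letting $q\to0$, we obtain Mason's
inequality \eqref{mason}. When $u$ and $v$ are the weights of two different
matroids, Proposition \ref{ulc} is a case of a theorem that Schweitzer
\cite{Sch} proved with Lorentzian polynomials. The choice $u=v$ leads to the
following extension of Theorem \ref{main}, first obtained in \cite{ACDEHW}.

\begin{thm}\label{twostep}
For every matroid and all $1\le a\le b$,
\[
f_af_b\succeq\frac{b+1}{a}\,f_{a-1}f_{b+1}.
\]
\end{thm}

\begin{proof}
Let $N$ be a matroid on $m=i+j$ elements, where $1\le i\le j$. Take $u=v=w_q$,
the weight of $N$, and put $h_s=s!\,(m-s)!\,Z_s$ for $0\le s\le m$. These
numbers are positive and satisfy $h_s=h_{m-s}$. By Proposition \ref{ulc}, the
ratios $h_s/h_{s-1}$ are nonincreasing in $s$. Thus
$h_i/h_{i-1}\ge h_{j+1}/h_j=h_{i-1}/h_i$, and so $h_i\ge h_{i-1}$. Letting
$q\to0$ gives
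\[
\pi_{i,j}(N)\ge\frac{j+1}i\,\pi_{i-1,j+1}(N).
\]
For a monomial occurring in $f_{a-1}f_{b+1}$, apply this to the minor $N$ of
Lemma \ref{coef}, with $i=a-|C|\ge1$ and $j=b-|C|$. Since $b+1>a$, we have
$(j+1)/i\ge(b+1)/a$, and the theorem follows.
\end{proof}

\begin{cor}\label{pfold}
For every matroid and all integers $p\ge2$ and $l\ge p-1$,
\[
f_l^{\,p}\succeq\prod_{s=1}^{p-1}\Big(1+\frac s{l-s+1}\Big)\cdot
f_{l+1}^{\,p-1}f_{l-p+1}.
\]
\end{cor}

\begin{proof}
Put $F_s=f_{l-s}\,f_{l+1}^{\,s}\,f_l^{\,p-1-s}$. For $1\le s\le p-1$, apply
Theorem \ref{twostep} with $a=l-s+1$ and $b=l$, and multiply by
$f_{l+1}^{\,s-1}f_l^{\,p-1-s}$. The result is
$F_{s-1}\succeq\frac{l+1}{l-s+1}F_s$. Chaining these inequalities from $F_0$ to
$F_{p-1}$ proves the claim.
\end{proof}

As $l-s+1\le(p-1)l$, Corollary \ref{pfold} implies \cite[Theorem 4.1]{CCLW},
where the constant is $\prod_{s=1}^{p-1}\big(1+\frac s{(p-1)l}\big)$. The
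constant in Corollary \ref{pfold} cannot be increased. Indeed, for the free
matroid on $pl$ elements, $\prod_{e\in E}x_e$ has coefficient $(pl)!/(l!)^p$ in
$f_l^{\,p}$ and $(pl)!/\big((l+1)!^{\,p-1}(l-p+1)!\big)$ in
$f_{l+1}^{\,p-1}f_{l-p+1}$, and the ratio of these is exactly that constant.

\end{document}
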